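# Anisotropic small-scale energy spectra at all wavevector angles in rotating stratified turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The joint distribution of energy over horizontal and vertical wavenumber in rapidly rotating, stably stratified flow has been estimated by dimensional arguments, with exponents $-3$ and later $-5$. We derive it from the Boussinesq equations when the small scales are strained by a random large-scale geostrophic flow. For equal Coriolis and buoyancy frequencies and white-in-time stirring, we obtain the spectra of potential and horizontal kinetic energy in closed form. The result includes the waves and all constants, and its error bound is uniform in direction. Potential energy decays as $k_z^{-5}$ in nearly vertical modes. Horizontal kinetic energy decays as $k_h^{-4}$ in nearly horizontal modes. In the ray limit the same exponents hold for non-Gaussian stirring with a finite correlation time, because the horizontal flow preserves area. We also give the laws for unequal frequencies.

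---

Quasi-geostrophic (QG) theory describes the slow motion of a fluid under strong rotation and stable stratification. Let $f$ and $N$ be the Coriolis and buoyancy frequencies. A streamfunction $\psi$ gives the horizontal velocity $\mathbf U=\hat{\mathbf z}\times\nabla\psi$ and the potential vorticity $q$, with

$$\partial_t q+\mathbf U\cdot\nabla q=0,\qquad q=\nabla_h^2\psi+(f/N)^2\partial_z^2\psi. \tag{1}$$

Charney [1] argued that the potential enstrophy $q^2/2$ cascades to small scales and produces a $k^{-3}$ energy spectrum. He took this range to be isotropic once the vertical is stretched by $N/f$, a hypothesis since examined with closures and simulations [2,3]. The flow also contains inertia-gravity waves, which carry no potential vorticity. The QG motion drives them to small scales, where they dominate the energy [4,5]. Kafiabad, Savva and Vanneste [6] described this process as diffusion along cones of constant frequency and found a $k^{-2}$ spectrum. Their theory is singular at $N=f$.

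Kurien, Wingate and Taylor [7] asked how the energy of the whole flow depends on the horizontal and vertical wavenumbers $k_h$ and $k_z$. For $N=f$ they proposed, on dimensional grounds, a potential energy spectrum $P\sim k_z^{-3}$ for $k_z\gg k_h$ and a horizontal kinetic energy spectrum $E_h\sim k_h^{-3}$ for $k_h\gg k_z$. Their simulated spectra were steeper. Kurien [8] then used a heuristic ansatz to replace both exponents by $-5$, with each spectrum independent of the other wavenumber, and left the prefactors open.

Laws for shell-summed spectra cannot settle this question. For the related Batchelor spectrum of a tracer [9], theorems on sums over balls or shells [10,11] are compatible with very uneven angular distributions [12].

Here we calculate $P$ and $E_h$ at every angle. We treat the nonlocal cascade, in which a large-scale QG flow with prescribed statistics does the straining. This picture is taken from two-dimensional turbulence [13,14]. It is an assumption of our work, and we do not claim a theorem for the fully nonlinear cascade.

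The closest dynamical calculations are those of Haynes and Anglade [15] and Haynes and Vanneste [16]. They studied the slope distribution and spectra of a passive tracer under random strain and vertical shear, using ray equations. Our main result needs neither rays nor the passive-tracer approximation. It treats waves and potential vorticity with their exact coupling coefficients, and it holds up to the vertical axis, where ray theory fails.

We start from the Boussinesq equations in a range free of forcing and dissipation,

$$\frac{D\mathbf u}{Dt}+f\hat{\mathbf z}\times\mathbf u+\nabla\Pi+N\theta\hat{\mathbf z}=0,\qquad \frac{D\theta}{Dt}=Nw,\qquad\nabla\cdot\mathbf u=0. \tag{2}$$

Here $\mathbf u=(u,v,w)$, $\Pi$ is the pressure and $\theta$ is the density fluctuation in velocity units. We take the limit of small Rossby number at fixed $N/f$. Then $q=\partial_xv-\partial_yu-(f/N)\partial_z\theta$ obeys (1) even when waves are present [17], and potential enstrophy and wave energy are conserved separately. We write $m(\mathbf k)$ and $n(\mathbf k)$ for their densities per unit $d^3k$, and $\varepsilon_Q$ and $\varepsilon_w$ for their downscale fluxes.

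Put $\kappa^2=k_h^2+f^2k_z^2/N^2$, so that the wave frequency is $\sigma=N\kappa/k$. A vortical Fourier mode has $\tilde\psi=-\tilde q/\kappa^2$ and $\theta=-(f/N)\partial_z\psi$. A wave has $|\tilde\theta|=N|\tilde w|/\sigma$. Its horizontal velocity has modulus $|k_z\tilde w|/k_h$ along $\mathbf k_h$, and $f/\sigma$ times this across $\mathbf k_h$. Cross terms between the modes oscillate and average to zero. The ring-summed spectra, per unit $dk_h\,dk_z$, are therefore

$$P=2\pi k_h\left[\frac{f^2k_z^2}{N^2\kappa^4}\,m+\frac{k_h^2}{2\kappa^2}\,n\right],\qquad E_h=2\pi k_h\left[\frac{k_h^2}{\kappa^4}\,m+\Big(1+\frac{f^2}{\sigma^2}\Big)\frac{k_z^2}{2k^2}\,n\right]. \tag{3}$$

To find the wave dynamics we set $N=f$ and introduce

$$\zeta=(u+iv,\;w-i\theta),\qquad \mathsf D=(\partial_x+i\partial_y,\;\partial_z).$$

Then $\mathbf u\cdot\nabla=\mathrm{Re}(\zeta\cdot\bar{\mathsf D})$, and (2) becomes

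$$\partial_t\zeta+if\zeta+\mathbf u\cdot\nabla\zeta+\mathsf D\Pi=0,\qquad \bar{\mathsf D}\cdot\zeta=iq .$$

Write $\zeta=i\mathsf D\psi+e^{-ift}Y$ with $\bar{\mathsf D}\cdot Y=0$, and average over the fast phase as in [17]. The waves contribute $\frac12(\bar Y\cdot\mathsf D)Y$ to the non-oscillating terms. Applying $\bar{\mathsf D}\cdot$ gives $\frac12\sum_{ij}\overline{\mathsf D_iY_j}\,\mathsf D_jY_i$. This is real, so it changes only the pressure, and (1) is recovered. The terms proportional to $e^{-ift}$ give

$$\partial_tY+\mathbb P\left[\mathbf U\cdot\nabla Y+\tfrac i2(Y\cdot\bar{\mathsf D})\mathsf D\psi\right]=0, \tag{4}$$

where $\mathbb P$ is the orthogonal projection onto $\bar{\mathsf D}\cdot Y=0$. The waves need not be weaker than the QG flow for this linear equation to hold.

In Fourier space $\mathsf D$ becomes $i\xi$, with $\xi(\mathbf k)=(k_x+ik_y,\,k_z)$. Hence $\tilde Y=a(\mathbf k)\,e(\mathbf k)$, where $e=(k_z,\,-k_x+ik_y)/k$ is the unit vector with $\xi^\dagger e=0$. Let a prime denote evaluation at $\mathbf k'=\mathbf k+\mathbf p$, and put

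$$c=(\mathbf k\times\mathbf p)_z,\qquad d=|k_z\mathbf p_h-p_z\mathbf k_h|.$$

Direct multiplication gives

$$e'^\dagger e=\frac{\mathbf k\cdot\mathbf k'+ic}{kk'},\qquad \big(e'^\dagger\xi(\mathbf p)\big)\big(\xi(\mathbf p)^\dagger e\big)=\frac{d^2}{kk'}.$$

Equation (4) is thus

$$\partial_ta(\mathbf k')=-\int T(\mathbf k',\mathbf k)\,\tilde\psi(\mathbf p)\,a(\mathbf k)\,d^3k,\qquad T=\frac{c\,\mathbf k\cdot\mathbf k'+i(c^2-d^2/2)}{kk'}. \tag{5}$$

As $k_z\to\infty$, $T\to c-ip_h^2/2$, which is the known advection and refraction of near-inertial waves [18]. We have $T(\mathbf k,\mathbf k')=-\overline{T(\mathbf k',\mathbf k)}$. Since $k^2k'^2=(\mathbf k\cdot\mathbf k')^2+c^2+d^2$,

$$|T|^2=c^2+r,\qquad r=\frac{d^2(d^2-8c^2)}{4k^2k'^2}. \tag{6}$$

We now keep only interactions in which one member is the large-scale QG flow, and let $\psi$ denote that flow. For any $N/f$, linearizing (1) about it gives an equation of the form (5) for $\tilde q$, with $T$ replaced by $c\eta$, where $\eta=1-\kappa^2(\mathbf p)/\kappa^2(\mathbf k)$.

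Following Kraichnan [19], we first take $\psi$ to be Gaussian and white in time, in the Stratonovich sense:

$$\langle\psi(\mathbf x,t)\psi(0,0)\rangle=\delta(t)\int\Psi(\mathbf p)\,e^{i\mathbf p\cdot\mathbf x}\,d^3p .$$

Here $\Psi\ge0$ is any nonzero smooth function of $p_h^2$ and $p_z^2$ with compact support. We choose units so that it vanishes for $p>1$.

Itô's formula closes the second moments of (5) exactly. The density at $\mathbf k'$ enters with weight $\Psi|T(\mathbf k,\mathbf k')|^2$, and the density at $\mathbf k$ with weight $\Psi\,\mathrm{Re}[T(\mathbf k,\mathbf k')T(\mathbf k',\mathbf k)]$. Therefore

$$\partial_tn=\int\Psi\,(c^2+r)(n'-n)\,d^3p,\qquad \partial_tm=\int\Psi\,c^2\eta'(\eta'm'-\eta m)\,d^3p. \tag{7}$$

Two moments of $\Psi$ will matter. They define a stretching rate $\lambda$, an aspect ratio $\beta$ and a stretched wavenumber $\rho$:

$$\lambda=\frac18\int p_h^4\Psi\,d^3p,\qquad \lambda\beta^2=\frac12\int p_h^2p_z^2\Psi\,d^3p,\qquad \rho^2=k_h^2+\frac{k_z^2}{\beta^2}. \tag{8}$$

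Let $\phi$ stand for $m$ or $n$. We call $\phi$ a *cascade solution* if it is bounded, depends only on $k_h$ and $k_z$, tends to zero at infinity, and is a continuous stationary solution of (7) for all large $k$. No equation is imposed at low wavenumbers, so the forcing there is arbitrary.

We determine the asymptotics of all cascade solutions in five steps. Fix $2<\alpha<3$. The symbols $O$ and $\lesssim$ involve constants independent of $\mathbf k$, and $k$ is large unless stated otherwise.

*Step 1: a random walk in five dimensions.* Regard $\mathbf k_h$ and $\mathbf p_h$ as vectors in $\mathbb R^4$, keeping their lengths and the angle $\varphi$ between them. In three dimensions, $c^2d^3p=k_h^2p_h^3\sin^2\!\varphi\,d\varphi\,dp_h\,dp_z$ with $0<\varphi<2\pi$. In five, $d^5p=4\pi p_h^3\sin^2\!\varphi\,d\varphi\,dp_h\,dp_z$ with $0<\varphi<\pi$. This gives the exact identity

$$\int\Psi c^2(\phi'-\phi)\,d^3p=\Lambda k_h^2\,(\mu*\phi-\phi). \tag{9}$$

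The convolution is on $\mathbb R^5$, and $\Lambda$ is chosen so that $\mu=\Psi/(2\pi\Lambda)$ is a probability density there.

By (8), the second moments of $\Lambda\mu$ are $\lambda$ in each horizontal direction and $\lambda\beta^2$ in the vertical. For smooth $\phi$ it follows that

$$\Lambda(\mu*\phi-\phi)=\tfrac\lambda2\Delta_\beta\phi+O(\nabla^4\phi),\qquad \Delta_\beta=\partial_{k_h}^2+\frac3{k_h}\partial_{k_h}+\beta^2\partial_{k_z}^2 .$$

The operator $\Delta_\beta$ is a stretched five-dimensional Laplacian, and $\Delta_\beta\rho^{-s}=s(s-3)\rho^{-s-2}$.

After dividing the equation for $m$ by $k_h^2$, we can write the stationary equations as $L_nn=0$ and $L_mm=0$, where

$$L_n\phi=\Lambda k_h^2(\mu*\phi-\phi)+\int\Psi r\,(\phi'-\phi)\,d^3p,$$

$$L_m\phi=\Lambda\int\mu\,\eta'^2(\phi'-\phi)\,d^5p+V\phi,\qquad V=\Lambda\int\mu\,\eta'(\eta'-\eta)\,d^5p. \tag{10}$$

The equation $L_mm=0$ extends to $k_h=0$ by continuity.

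We have $\eta'=1+O(k^{-2})$, and $\eta'-\eta$ is an $O(k^{-3})$ term odd in $\mathbf p$ plus $O(k^{-4})$. Hence $V=O(k^{-4})$. By (6), $r$ is bounded and its odd part in $\mathbf p$ is $O(k^{-1})$. Near the vertical axis $r$ dominates $c^2$, so it cannot be treated there as a small perturbation.

*Step 2: an upper bound.* For fixed $s>0$, Taylor expansion and these parities give

$$L_m\rho^{-s}=\tfrac\lambda2s(s-3)\rho^{-s-2}+O(k^{-s-3}),\qquad L_n\rho^{-s}=\tfrac\lambda2s(s-3)k_h^2\rho^{-s-2}+O(k^{-s-2}). \tag{11}$$

To control the axis we use $h=(1+k_h^2)^{1/2}$. Its second derivative along $\mathbf p$ is $(p_h^2+c^2)/h^3$. The even part of $h'-h$ is thus at least $(p_h^2+c^2)/(16h^3)$. The odd part is bounded and pairs only with the odd part of $r$. Since $d\le k$, (6) also gives $|T|^2\ge c^2/2+d^4/(4k^2k'^2)$. Therefore

$$L_nh\ge\frac1{16h^3}\int\Psi\left(\frac{c^2}2+\frac{d^4}{4k^2k'^2}\right)(p_h^2+c^2)\,d^3p-O(k^{-1})\ge C_0h$$

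for some $C_0>0$. For $k_h\ge1$ the last inequality comes from the $c^4$ term. For $k_h\le1$ it comes from the $d^4p_h^2$ term, because $d/k\to p_h$ uniformly.

Next use the product rule

$$L_n(h\phi)=\phi L_nh+hL_n\phi+\int\Psi|T|^2(h'-h)(\phi'-\phi)\,d^3p .$$

With $|T|^2\lesssim h^2$ and (11), it yields

$$L_n(h\rho^{-s})\ge h\rho^{-s}\left(C_0-C_s\,h/\rho\right) \tag{12}$$

for some constant $C_s$.

Both operators obey a comparison principle. Let $\Omega$ be a region of large $k$, and let $F$ be continuous and tend to zero at infinity. Suppose that $LF>0$ in $\Omega$, and that $F\le0$ at all points outside $\Omega$ within unit distance of it. Then $F\le0$ in $\Omega$.

To prove this, take $F_0=1$ for $L_n$ and $F_0=1+\rho^{-1}$ for $L_m$. Then $LF_0\le0$, by (11) and the bound on $V$. Suppose $F/F_0$ had a positive maximum $M_0$ in $\Omega$. At that point $F-M_0F_0$ vanishes, and it is nonpositive within unit distance. So $L(F-M_0F_0)\le0$ there, which contradicts $LF>0\ge LF_0$.

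Set $b=\rho^{-\alpha}$ for $m$, and $b=\rho^{-\alpha}-\epsilon h\rho^{-\alpha-1}$ for $n$, with $\epsilon>0$ small. Then $b$ is comparable to $k^{-\alpha}$, and $Lb<0$. For $m$ this is immediate from (11). For $n$, the negative $k_h^2$ term in (11) absorbs the $\epsilon C_sk_h^2$ term from (12), and $-\epsilon C_0h\rho^{-\alpha-1}$ dominates the remaining $O(k^{-\alpha-2})$. Comparison applied to $\pm\phi-Cb$, with $C$ large, gives

$$|\phi|\lesssim\langle k\rangle^{-\alpha},\qquad\langle k\rangle=1+k. \tag{13}$$

*Step 3: the leading term.* Let $g=\phi-\mu*\phi$ on all of $\mathbb R^5$, and let $\Gamma=\sum_{j\ge1}\mu^{*j}$. The Fourier transform of $\Gamma$ is $\hat\mu/(1-\hat\mu)$, which is smooth and rapidly decreasing away from the origin. Near the origin it is a multiple of $(x_h^2+\beta^2x_z^2)^{-1}$, plus a remainder whose $j$th derivatives are $O(|x|^{-j})$. Inversion gives the standard random-walk estimates

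$$\Gamma=\Gamma_0\rho^{-3}+O(k^{-4}),\qquad\Gamma\lesssim\langle k\rangle^{-3},\qquad|\nabla\Gamma|\lesssim\langle k\rangle^{-4}.$$

By (13), $\Gamma*|g|$ is finite and $\mu^{*j}*\phi\to0$. Summing the telescoping series gives

$$\phi=g+\Gamma*g. \tag{14}$$

Put $H=\langle k\rangle$ for $m$ and $H=h$ for $n$, and let $\omega(\mathbf k)=\sup_{p\le1}|\phi'-\phi|$. The stationary equations (10), together with the trivial bound $|g|\le\omega$ for $k_h\le1$, give

$$|g|\lesssim H^{-2}\omega+\langle k\rangle^{-4-\alpha} \tag{15}$$

for all $\mathbf k$. For $l=2,3$ and either choice of $H$,

$$\int_{R<y<2R}H^{-l}\,d^5y\lesssim R^{5-l},\qquad\int\langle|\mathbf k-\mathbf y|\rangle^{\,l-6}H(\mathbf y)^{-l}\,d^5y\lesssim H(\mathbf k)^{-1}. \tag{16}$$

The second bound is the inequality $\langle\cdot\rangle^{-i}*\langle\cdot\rangle^{-j}\lesssim\langle\cdot\rangle^{D-i-j}$ on $\mathbb R^D$, valid for $i,j<D<i+j$. We use it with $D=5$ for $m$, and with $D=4$ for $n$ after integrating over $y_z$.

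From (13) and (15), $|g|\lesssim H^{-2}\langle k\rangle^{-\alpha}$. Take differences in (14), use the bound on $\nabla\Gamma$, and split the integral at $y=k/2$. By (16) with $l=2$, the inner part is $O(k^{-1-\alpha})$ and the outer part is $O(H^{-1}k^{-\alpha})$. Thus $\omega\lesssim H^{-1}\langle k\rangle^{-\alpha}$, and (15) improves to

$$|g|\lesssim H^{-3}\langle k\rangle^{-\alpha}.$$

A shell $R<y<2R$ now contributes $O(R^{2-\alpha})$ to $\int|g|$, so $g$ is integrable.

Split (14) again. In the inner part, replace $\Gamma(\mathbf k-\mathbf y)$ by $\Gamma(\mathbf k)$ and then extend the integral to all $\mathbf y$. Each change costs $O(k^{-1-\alpha})$. The outer part is $O(H^{-1}k^{-\alpha})$, by (16) with $l=3$. With $A=\Gamma_0\int g$ we obtain

$$\phi=A\rho^{-3}+O(H^{-1}k^{-\alpha}). \tag{17}$$

For $m$ the error is $O(k^{-1-\alpha})$ in every direction. For $n$ the same holds outside any fixed cone about the vertical.

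*Step 4: the vertical cone.* Let $\Omega$ be the part of the region $h\le\epsilon\rho$ lying beyond a large fixed radius, and put

$$b_1=2\epsilon\rho^{-1-\alpha}-h\rho^{-2-\alpha}.$$

For small $\epsilon$, (11) and (12) give $L_nb_1\le-\frac12C_0\rho^{-2-\alpha}$ in $\Omega$. Also $b_1\ge\frac\epsilon2\rho^{-1-\alpha}$ within unit distance of $\Omega$.

By (11), $L_n(n-A\rho^{-3})=O(k^{-5})$, and $2+\alpha<5$. By (17), $n-A\rho^{-3}=O(k^{-1-\alpha})$ just outside $\Omega$. Comparison applied to $\pm(n-A\rho^{-3})-Cb_1$ extends this bound to all of $\Omega$.

*Step 5: flux and existence.* The rate of transfer from $\mathbf k$ to $\mathbf k'$ is $\Psi W$, with $W=c^2+r$ for $n$ and $W=c^2\eta^2$ for $m$. The rest of the equation for $m$ is an exchange with the stirring flow. It has size $O(k^{-2})m$, so its integral over $k>K$ tends to zero as $K\to\infty$.

Let $\chi$ be a smooth radial cutoff equal to one near the origin, and let $\chi_K=\chi(\mathbf k/K)$. The flux is

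$$\varepsilon=\lim_{K\to\infty}\iint\Psi W\,\phi\,(\chi_K-\chi_K')\,d^3p\,d^3k .$$

The inner integral is supported where $k$ is comparable to $K$. It equals $\phi\,[-\frac\lambda2k_h^2\Delta_\beta\chi_K+O(K^{-1})]$. Now use $k_h^2\,d^3k=d^5k/\pi$ and $-\Delta_\beta\rho^{-3}=8\pi^2\beta\,\delta(\mathbf k)$ on $\mathbb R^5$. The limit exists and is $\varepsilon=4\pi\beta\lambda A$.

For existence, put $\phi_0=\rho^{-3}+\rho^{-7/2}$, adding $\epsilon h\rho^{-9/2}$ in the case of $n$. As in Step 2, (11) and (12) give $L\phi_0>0$. Solving $L\phi=0$ for $\phi(\mathbf k)$ in terms of the values $\phi'$ defines an order-preserving integral operator with a continuous kernel. Iterate it from $\phi_0$ outside a large ball, holding bounded values fixed inside. The iterates increase and stay below a multiple of $b$. Their limit is a cascade solution with $A\ge1$, and it can be multiplied by any positive constant. This completes the proof of our main result.

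**Theorem.** *Cascade solutions of (7) exist for every positive flux. Every cascade solution satisfies, for each $\alpha<3$ and uniformly in direction,*

$$\begin{pmatrix}m\\ n\end{pmatrix}=\frac1{4\pi\beta\lambda}\begin{pmatrix}\varepsilon_Q\\ \varepsilon_w\end{pmatrix}\left(k_h^2+\frac{k_z^2}{\beta^2}\right)^{-3/2}+O(k^{-1-\alpha}). \tag{18}$$

*The statement for $m$ holds for every $N/f$, and the statement for $n$ holds for $N=f$.*

Isotropy up to a vertical stretching is thus a consequence of the dynamics, whatever the shape of $\Psi$. The stretching factor is $\beta$. It takes Charney's value $N/f$ when, for example, $\Psi$ depends only on $\kappa$.

For $N=f$ and positive fluxes, (3) and (18) give

$$P\simeq\frac{k_h\left(\varepsilon_Qk_z^2+\frac12\varepsilon_wk_h^2k^2\right)}{2\beta\lambda\,\rho^3k^4},\qquad E_h\simeq\frac{k_h\left(\varepsilon_Qk_h^2+\varepsilon_wk_z^2k^2\right)}{2\beta\lambda\,\rho^3k^4}. \tag{19}$$

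The relative error is $O(k^{2-\alpha})$ at all angles, so either wavenumber may be held fixed while the other grows. We take $k_z\ge0$ and examine the two limits of [7].

*1) Case $k_z/k_h\gg1$.* In the nearly vertical modes, (19) reduces to

$$P(k_h,k_z)\simeq\frac{\beta^2}{2\lambda}\left(\varepsilon_Q+\tfrac12\varepsilon_wk_h^2\right)k_h\,k_z^{-5}. \tag{20}$$

The exponent is the one proposed in [8], but the amplitude grows with $k_h$. The arguments in [7,8] rest on the relation $Q\simeq k_z^2P$, where $Q=2\pi k_hm$. For a wave, however, the two terms in $q$ cancel exactly, so neither can be dropped. We find instead

$$\frac{k_z^2P}{Q}\simeq1+\frac{\varepsilon_wk_h^2}{2\varepsilon_Q}.$$

Potential enstrophy controls $P$ only for $k_h\lesssim(\varepsilon_Q/\varepsilon_w)^{1/2}$.

*2) Case $k_h/k_z\gg1$.* In the nearly horizontal modes,

$$E_h(k_h,k_z)\simeq\frac1{2\beta\lambda}\left(\varepsilon_Q+\varepsilon_wk_z^2\right)k_h^{-4}. \tag{21}$$

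This exponent differs from both earlier proposals. Waves dominate once $k_z>(\varepsilon_Q/\varepsilon_w)^{1/2}$.

We next show that the exponents in (20) and (21) do not depend on Gaussian, white-in-time stirring. For this we use the ray description of [15,16], appropriate when $k_h\gg1$. A packet keeps its potential enstrophy or wave action, and its wavevector obeys $\dot{\mathbf k}=-\nabla(\mathbf U\cdot\mathbf k)$. Since $\mathbf U$ is horizontal and nondivergent, over a time $\tau$

$$\mathbf k_h\mapsto\mathsf G\mathbf k_h,\qquad k_z\mapsto k_z+\mathbf s\cdot\mathbf k_h,\qquad\det\mathsf G=1 .$$

Let the flow be renewed independently after each interval $\tau$. Assume that its statistics are homogeneous and invariant under horizontal rotations and vertical reflection. The slope $x=k_z/k_h$ then evolves by

$$k_h\mapsto k_h/M,\qquad x\mapsto Mx+B,\qquad M=|\mathsf G\hat{\mathbf k}_h|^{-1},\quad B=M\,\mathbf s\cdot\hat{\mathbf k}_h .$$

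Successive pairs $(M,B)$ are independent and identically distributed. We allow them any continuous density $\varpi$ with compact support in $M>0$ and with $\varpi(1,0)>0$.

The ellipse $|\mathsf G\mathbf y|\le1$ has area $\frac12\oint M^2d\varphi$, and this equals $\pi$ because $\det\mathsf G=1$. Hence $\langle M^2\rangle=1$, an identity familiar from dynamo theory [20]. Jensen's inequality then shows that the stretching rate $\lambda=-\langle\ln M\rangle/\tau$ is positive.

We use the Kesten–Goldie theorem [21] in the following form. Suppose that $M>0$ and $B$ are bounded, $\langle M^2\rangle=1$, $\ln M$ is non-arithmetic, and the maps $x\mapsto Mx+B$ have no common fixed point. Then the recursion has a unique stationary law $\nu$, and $X^2\nu(\pm x>X)\to C_\pm$ with $C_++C_->0$. Our assumptions imply these conditions, and reflection symmetry gives $C_+=C_-$.

By stationarity, $\nu$ has the continuous density

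$$\varrho(X)=\iint\varpi(M,X-Mx)\,dM\,\nu(dx).$$

Repeated steps with $M$ slightly below one and $B$ near zero bring any slope close to zero with positive probability. So zero lies in the support of $\nu$, and $\varrho(0)>0$.

For large $X$, substitute $x=Xy$ and $M=(X-B)/x$. Only $y$ in a compact subset of $(0,\infty)$ contributes, and there $X^2\nu(X\,dy)$ converges weakly to $2C_+y^{-3}dy$. Thus

$$X^3\varrho(X)=\iint\varpi\Big(\frac{1-B/X}y,B\Big)\frac{dB}y\,X^2\nu(X\,dy)\;\longrightarrow\;2C_+\langle M^2\rangle=2C_+ .$$

A scale-invariant state has the form $A\,d(\ln k_h)\,\nu_1(dx)$, with $\nu_1$ a probability law. Shifts preserve $d(\ln k_h)$, so the state is stationary exactly when $\nu_1=\nu$. Its flux is $A\lambda$. The unique such state with flux $\varepsilon$ is therefore

$$\phi=\frac{\varepsilon}{2\pi\lambda}\,k_h^{-3}\,\varrho(k_z/k_h). \tag{22}$$

Substitution in (3) returns (20) and (21), with $\beta^2/2$ replaced by $2C_+$ and $1/(2\beta)$ by $\varrho(0)$. The angular profile now depends on the stirring, but the exponents do not.

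For $N\ne f$, (18) and (22) still give $m$. By (3), the $\varepsilon_Q$ term of (20) is multiplied by $N^2/f^2$, and that of (21) is unchanged. The waves, which we now take to be linear, have group speed $c_g=|N^2-f^2|k_hk_z/(\sigma k^3)$. If $c_g$ is negligible along the rays, as it is at sufficiently large $k$, then (22) holds for the action $n/\sigma$. The wave terms then keep their powers.

If instead the waves outrun the flow, we use the diffusion equation of [6], which assumes that $k_h$ and $k_z$ are both large. On each cone it reads

$$\partial_tn=k^{-2}\partial_k(k^2D_{kk}\partial_kn),\qquad D_{kk}=\pi\int(\mathbf p\cdot\hat{\mathbf k})^2c^2\,\Phi(\mathbf p)\,\delta(\mathbf p\cdot\mathbf c_g)\,d^3p=\frac{\pi k_h^2I}{c_g}.$$

Here $\Phi$ is the equal-time spectrum of $\psi$. The factor $I=\iint p_1^2p_2^2\,\Phi(p_1\hat{\mathbf k}+p_2\hat{\boldsymbol\varphi})\,dp_1dp_2$, with $\hat{\boldsymbol\varphi}$ the azimuthal unit vector, depends only on the cone.

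Since $D_{kk}\propto k^3$, the decaying stationary solution is proportional to $k^{-4}$, as found in [6]. Its flux per unit solid angle is $J=4kD_{kk}n$, so

$$n=\frac{|N^2-f^2|\,J}{4\pi\sigma I}\,\frac{k_z}{k_hk^4}. \tag{23}$$

Suppose that $J/I$ has finite positive limits at the pole and the equator, as it does for isotropic forcing and stirring. By (3), the wave part of $P$ is then proportional to $k_h^2k_z^{-5}$ in Case 1. The wave part of $E_h$ is proportional to $k_z^3k_h^{-6}$ in Case 2. The vertical exponent is thus $-5$ in every regime we have considered.

We have run no simulations, but (19) can be set beside the published ones. Take $\beta=1$, and suppose that the three linear modes are forced equally at wavenumber $k_f$. Then $\varepsilon_Q\approx k_f^2\varepsilon_w/2$. For $k_f=4$, the waves dominate at the fixed wavenumbers 10 to 50 examined in [7]. Their shell spectrum is $\varepsilon_w/(\lambda k)$, which has the $k^{-1}$ form reported there. The local slopes are

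$$\frac{\partial\ln P}{\partial\ln k_z}=-\frac{5k_z^2}{k^2},\qquad\frac{\partial\ln E_h}{\partial\ln k_h}=1-\frac{5k_h^2}{k^2}.$$

Both depend only on $k_z/k_h$, consistent with the common turnover seen when this ratio is near one. The mean slope of $P$ between $k_z=k_h$ and $k_z=100$ is $-3.3$ for $k_h=50$ and $-4.3$ for $k_h=10$. The slope of $E_h$ lies between $-3$ and $-4$ whenever $k_h>2k_z$. Reference [7] reports slopes between $-3$ and $-4$ for both spectra.

The $k_h^{-5}$ collapse in the strongly stratified run of [8] occurs at Rossby number $0.48$, outside our limit. That paper also reports its scaling regimes in a run with $N=f$. The horizontal exponent and the amplitudes in (20) and (21) therefore offer a direct test between the two theories.

In conclusion, we have replaced the dimensional estimates for the anisotropic spectra by the solution (19) of the nonlocal cascade. It includes the waves, fixes the constants and covers all angles. Its limits are $k_z^{-5}$ and $k_h^{-4}$, and in the ray limit these powers follow from area preservation for a wide class of random flows.

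We have neglected straining by the small-scale vortical modes. By (18), their mean-square strain up to wavenumber $k$ is of order $(\varepsilon_Q/\lambda)\ln k$. This suggests that the neglect is safe when $\varepsilon_Q\ln k\ll\lambda^3$. Beyond that range we expect logarithmic corrections of the kind found by Kraichnan [13], but we have not derived them.
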